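# A short proof that the planar Poisson process has a fair allocation with bounded connected cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holroyd and Martin proved that the plane can be divided among the points of a Poisson process, in a translation-invariant way, into bounded connected cells of equal area with diameter tail $c/t$. The cells can be made either mutually non-touching or locally finite. We derive both versions from one nested family of regions: the excursion intervals of a random walk, drawn in the plane by a Hilbert curve.

## 1. Introduction

Let $\Pi$ be a Poisson process of intensity 1 in $\mathbb R^2$, viewed as a random set. An *allocation* is a random measurable map $\Phi:\mathbb R^2\to\Pi\cup\{\infty\}$ that almost surely is finite almost everywhere and fixes each point of $\Pi$. The *cell* of $x\in\Pi$ is $\Phi^{-1}(x)$. The allocation is *translation-invariant* if the joint law of $\Pi$ and its cells is invariant under all translations. We write $|\cdot|$ for length or area.

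**Theorem** (Holroyd and Martin [5]). *There is a translation-invariant allocation in which, almost surely, each cell is a bounded connected set of area 1 containing its point, and the diameter $D$ of the cell containing the origin satisfies*
$$\mathbb P(D>t)<c/t\qquad\text{for all }t>0.$$
*In addition, either one of the following may be required:*

*(a) any two cells are at positive distance from each other;*

*(b) every bounded set meets only finitely many cells.*

**Previous work.** Holroyd and Peres [6] showed that every invariant allocation with cells of area 1 has $\mathbb ED=\infty$, so the exponent is optimal. Krikun [7] obtained connected cells but left their boundedness open.

The only proof of the theorem that I know is the one in [5]. It starts with a lemma producing rational polyominoes of prescribed area that contain one set and avoid others. Part (a) is then a greedy construction in dyadic blocks. Part (b) needs a second multiscale construction, with inner blocks of varying margins and separate rules for good and bad blocks. Local finiteness comes from a central limit estimate and two Borel–Cantelli arguments along a sparse sequence of scales.

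**What is new.** The contribution is a simpler proof, which also gives $c=6$. Run through the plane along a Hilbert curve. Starting from each Poisson point, continue until the area swept equals the number of points met. The resulting regions are nested or non-overlapping, and *each has exactly one point and one unit of area not accounted for by the smaller regions inside it.*

For (b), we perturb the regions so that their boundaries are disjoint. Each cell is then a region with the smaller ones removed. For (a), we enlarge each region slightly and place one cell in the space still free. No unmatched points or areas are carried between scales, and there are no good or bad blocks. Local finiteness holds because every bounded set lies in one region. A single computation gives the tail bound in both cases.

**Borrowed ideas.** Transferring a one-dimensional scheme along an invariant space-filling path is a known device; see Holroyd and Liggett [4] and Amir, Angel and Holroyd [1]. Matching by excursions goes back to Meshalkin [9] and Liggett [8], and Holroyd [3] used the nesting of excursions to draw disjoint arcs in a strip. The thickened spanning tree in part (a) is a simplified form of the one in [5]. No result of these papers is used below.

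## 2. Standard tools

**Random walks.** A nondegenerate mean-zero random walk is almost surely unbounded above and below. We also use the hitting time theorem [2]: a walk $(X_j)$ with $X_0=1$ and i.i.d. integer steps $\ge -1$ first hits 0 at time $n$ with probability $\mathbb P(X_n=0)/n$.

**Polygons.** A *polygon* is the compact region bounded by a simple closed polygonal curve. We use two elementary facts.

- **(P1)** A finite union of squares of a grid is a polygon if these squares are connected through shared sides, and so are the remaining squares. (A minimal edge cut is dual to a simple cycle.)
- **(P2)** A connected open set stays connected when finitely many disjoint polygons lying in it are removed. (Divert a path around each polygon, just outside its boundary.)

**The Hilbert curve.** The Hilbert curve [10, Chapter 2] is a continuous map $H:[0,1]\to[0,1]^2$. For each $m\ge0$, it maps the intervals $[j4^{-m},(j+1)4^{-m}]$ onto the $4^m$ dyadic squares of side $2^{-m}$, and consecutive squares share a side. Each of its four quarters is congruent to $H$ scaled by $1/2$ in space and $1/4$ in time.

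We need a stationary version. For $k\ge 0$ let
$$\Gamma_k(t)=v+2^k g\big(H(4^{-k}t)\big),\qquad 0\le t\le 4^k,$$
where $g$ is a uniformly chosen symmetry of $[0,1]^2$ and $v$ is independent and uniform in $[-2^k,0]^2$. The quarter of $\Gamma_{k+1}$ that covers the origin has the law of $\Gamma_k$. So we can couple these curves, independently of $\Pi$, so that each is a quarter of the next. Let $\gamma$ be their union, timed so that $\Gamma_0$ is traced during $[0,1]$.

The origin is uniform in the square filled by $\Gamma_k$. Hence, with probability tending to 1, $\Gamma_k$ covers any given bounded part of space and of time. Thus $\gamma$ almost surely maps $\mathbb R$ onto $\mathbb R^2$. Translating $\Gamma_k$ by a fixed vector changes its law by $O(2^{-k})$ in total variation. So the law of $\gamma$, taken modulo integer shifts of time, is translation-invariant.

The curve inherits the following property from $H$.

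- **(H)** For each $k\in\mathbb Z$, time is tiled by intervals of length $4^k$ whose images are the squares of a grid of mesh $2^k$. Each square occurs once, and consecutive squares share a side. For $k\le 0$ the intervals are $[j4^k,(j+1)4^k]$, $j\in\mathbb Z$.

By (H), a point $z$ on no grid line is visited at a unique time $\tau(z)$, and this time is not a dyadic rational. Off null sets, $\gamma$ and $\tau$ are mutually inverse and measure-preserving. Therefore, given $\gamma$, the set $\tau(\Pi)$ is a Poisson process of rate 1 on $\mathbb R$. We call its points *arrivals*.

An interval $J$ with $4^{k-1}<|J|\le 4^k$ is mapped into two adjacent squares of side $2^k$. So, for every interval $J$,
$$\operatorname{diam}\gamma(J)\le\sqrt{20\,|J|}.\tag{1}$$

## 3. Nested regions

Let $N(J)$ be the number of arrivals in $J$. For an arrival $s$, put
$$n_s=\min\{t>0:\ N[s,s+t]=t\},\qquad I_s=[s,s+n_s].$$
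Thus $n_s$ is both the length of $I_s$ and the number of arrivals in it.

**Lemma.** *Given $\gamma$, the following hold almost surely.*

1. *Every $n_s$ is finite. The intervals $I_s$ have distinct endpoints, and any two are disjoint or nested.*
2. *Every bounded interval lies in some $I_s$, and the endpoints have no accumulation point.*

*Moreover, the arrivals with $n_s=n$ form a stationary process of intensity $p_n=e^{-n}n^{n-1}/n!$, and $\sum_{n\ge1}p_n=1$.*

*Proof.* Let $W$ be the right-continuous function with $W(0)=0$ that jumps up by 1 at each arrival and otherwise decreases at unit rate. At integer times it is a mean-zero random walk, so it is unbounded below in both time directions. The interval $I_s$ runs from the jump at $s$ until $W$ first comes back down to $W(s-)$. Since $W$ has no downward jumps, $n_s<\infty$.

No two arrivals differ by an integer, so all endpoints are distinct. If $s'>s$ is an arrival in $I_s$, then $W(s'-)\ge W(s-)$, and hence $I_{s'}\subset I_s$. This proves 1.

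Given $[u,v]$, choose $t<u$ with $W(t)<\inf_{[u,v]}W$. Since $W$ decreases strictly between arrivals, its infimum over $[t,v]$ is not attained, and equals $W(s-)$ for some arrival $s\in(t,u]$. Hence $[u,v]\subset I_s$. By 1, only $2n_s$ endpoints lie in $I_s$. This proves 2.

After an arrival, the process is again Poisson. So the intensity in question is the probability that $X_j=1+N(0,j]-j$ first hits 0 at time $n$. By the hitting time theorem, this is $\mathbb P(N(0,n]=n-1)/n=p_n$. These intensities sum to 1 because every $n_s$ is finite. ∎

For $x\in\Pi$ with $s=\tau(x)$, write $n_x=n_s$ and $I_x=I_s$. Write $y\prec x$ if $I_y\subsetneq I_x$. There are exactly $n_x-1$ such points $y$.

To obtain polygons, we shift each interval slightly to the left. Let $m\ge1$ be the least integer such that neither endpoint of $I_x$ has another endpoint within distance $4^{-m}$. Round $s$ down to a multiple $a$ of $4^{-m}$. Call $h_x$ *admissible* if it is a power of $1/2$ with $h_x^2<s-a$. In particular $h_x\le 1/4$, and $a$ is a multiple of $h_x^2$. Define
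$$R_x=\gamma[a,\ a+n_x],\qquad S_x=\gamma[a,\ a+n_x+h_x^2].$$
So $S_x$ is $R_x$ with one small square added, and $R_x$ does not depend on $h_x$.

For any admissible choice of the numbers $h_x$, the following hold.

- **(R1)** $S_x$ is a polygon made of grid squares of side $h_x$. It has area $n_x+h_x^2$ and diameter at most $5\sqrt{n_x}$.
- **(R2)** $x\in\operatorname{int}R_x$. If $y\prec x$, then $S_y\subset R_x$ and $x\notin S_y$.
- **(R3)** If $I_x\cap I_y=\emptyset$, then $S_x$ and $S_y$ have disjoint interiors.
- **(R4)** Every bounded set lies in some $R_x$.

For (R1), the squares of $S_x$ form a chain, by (H). The remaining squares form two infinite chains, which are connected to each other outside a large box. So (P1) applies. The diameter bound follows from (1), since $n_x+h_x^2\le 17n_x/16$.

Properties (R2) and (R3) hold because each endpoint has moved left without reaching the preceding one, and no point of $\Pi$ lies on a grid line. For (R4), cover the set by some $\gamma[u,v]$ and choose $I_x\supset[u,v+1]$.

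## 4. The cells

In each case we construct disjoint connected sets $C_x$ with
$$x\in C_x\subset\operatorname{int}S_x,\qquad |C_x|=1.\tag{2}$$
Both constructions are by induction on $n_x$, so the points $y\prec x$ are treated before $x$.

### (a) Non-touching cells

Take each $h_x$ to be the largest admissible value. Suppose that the $C_y$ with $y\prec x$ are disjoint polygons satisfying (2). By (R1), (R2) and (P2), the open set
$$U=\operatorname{int}S_x\setminus\bigcup_{y\prec x}C_y$$
is connected, contains $x$, and has area $1+h_x^2>1$. We place a polygon of area 1 in it.

Consider the closed squares of side $\delta$ that are centred on $x+\delta\mathbb Z^2$ and lie in $U$. Keep those connected through shared sides to the square centred at $x$. Since $U$ is open and connected, the kept squares cover any given compact subset of $U$ once $\delta$ is small. So we can take the largest $\delta\in\{1,\frac12,\frac14,\dots\}$ for which their number $M$ satisfies $M\delta^2>1$.

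Join their centres by a spanning tree $T$ of horizontal and vertical segments of length $\delta$. For $0<r<\delta/2$, the set $T+[-r,r]^2$ is a polygon in $U$. Indeed, as the tree is grown from $x$, each new edge attaches a $2r\times\delta$ rectangle along one side. The area of this polygon is
$$4r^2+2r\delta(M-1),$$
which increases continuously from $0$ to $M\delta^2>1$. Let $C_x$ be this polygon for the value of $r$ that gives area 1.

Then (2) holds. Two cells are disjoint by construction if their intervals are nested, and by (R3) otherwise. Disjoint compact sets are at positive distance, which gives (a).

### (b) Locally finite cells

We trim each $S_x$ to a polygon $P_x\subset\operatorname{int}S_x$ of area exactly $n_x$ whose interior contains
$$K_x=\{x\}\cup\bigcup_{y\prec x}P_y .$$

By induction and (R2), $K_x$ is a compact subset of $\operatorname{int}R_x$. Take $h=h_x$ to be the largest admissible value with $K_x+[-h^2,h^2]^2\subset R_x$. Put
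$$S_x(\varepsilon)=\{z:\ z+[-\varepsilon,\varepsilon]^2\subset S_x\}.$$
For $0<\varepsilon<h/2$, this is the polygon obtained by moving every side of $S_x$ inwards by $\varepsilon$. No sides collide or vanish, because $S_x$ is made of grid squares of side $h$.

The area of $S_x(\varepsilon)$ decreases strictly and continuously from $n_x+h^2$. Since $|S_x|>1$, the height or the width of $S_x$ exceeds 1, say the height. Each horizontal section loses length at least $2\varepsilon$. As $h^2<h/2$, it follows that
$$|S_x(h^2)|\le n_x+h^2-2h^2<n_x .$$
So there is a unique $\varepsilon\in(0,h^2)$ with $|S_x(\varepsilon)|=n_x$. Let $P_x=S_x(\varepsilon)$. Its interior contains $K_x$ by the choice of $h$, which completes the induction.

Now set
$$C_x=P_x\setminus\bigcup_{y\prec x}P_y .$$
Only the maximal $y\prec x$ matter in this union. Their polygons lie in $\operatorname{int}P_x$, are disjoint by (R3), and have total area $\sum n_y=n_x-1$. Thus $C_x$ is a polygon with finitely many disjoint holes. It has area 1, is connected by (P2), and contains $x$ by (R2). As in (a), the cells are disjoint by construction and (R3).

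If $B$ is bounded, (R4) gives an $x$ with $B+[-1,1]^2\subset R_x$. Then $B\subset P_x$. But $P_x$ is the union of just $n_x$ cells, namely $C_x$ and the $C_y$ with $y\prec x$. This gives (b).

## 5. Invariance and the tail bound

In either case, let $\Phi=x$ on $C_x$, and let $\Phi=\infty$ outside the cells. In (a), use the lexicographically first spanning tree. Every choice has then been made by a fixed measurable rule that commutes with translations and is unaffected by integer shifts of time. So the construction is translation-invariant.

Let $\Pi_n=\{x\in\Pi:n_x=n\}$ and $Q=[0,1)^2$. By the Lemma, and because $\gamma$ preserves measure, $\mathbb E\,\#(\Pi_n\cap Q)=p_n$. The cells are disjoint and have area 1, so translation invariance gives the usual mass-transport identity
$$
\mathbb P\big(\Phi(0)\in\Pi_n\big)
=\sum_{z\in\mathbb Z^2}\mathbb E\sum_{x\in\Pi_n\cap(Q+z)}|C_x\cap Q|
=\sum_{z\in\mathbb Z^2}\mathbb E\sum_{x\in\Pi_n\cap Q}|C_x\cap(Q-z)|
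=p_n .
$$
Since $\sum p_n=1$, the origin almost surely lies in a cell. By invariance and Fubini's theorem, so does almost every point of the plane. Thus $\Phi$ is an allocation.

By (2) and (R1), $\operatorname{diam}C_x\le5\sqrt{n_x}$, so every cell is bounded. Stirling's inequality gives $p_n\le(2\pi)^{-1/2}n^{-3/2}$, and $\sum_{n>u}n^{-3/2}\le 3u^{-1/2}$ for all $u>0$. Therefore
$$
\mathbb P(D>t)\le\sum_{n>t^2/25}p_n\le\frac{15}{\sqrt{2\pi}\;t}<\frac6t .
$$
This proves the theorem. ∎
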